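\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Fractional projection bodies]{Fractional projection bodies and stronger affine fractional Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine fractional Sobolev inequality of Haddad and Ludwig is expressed through the volume of a star body. For $n\ge3$ and $s$ close to $1$, the corresponding sharp inequality is proved for the volume of the polar of this body. It implies their inequality, and it is the fractional form of Petty's conjectured projection inequality. For all $n\ge2$ and $0<s<1$, it is proved for measurable sets near an ellipsoid, and in general up to the factor $e^{s/2}$. A sharp strengthening of the Haddad--Ludwig inequality follows in the whole range.
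\end{abstract}

\maketitle

\section{Introduction}

Haddad and Ludwig \cite{HL} found an affine version of the sharp fractional Sobolev inequality of Almgren and Lieb \cite{AL} and Frank and Seiringer \cite{FS}. For $0<s<1$ and non-zero $f\in W^{s,1}(\R^n)$, they defined a star body $\Pi^{*,s}f$ by
\[
\|\xi\|^s_{\Pi^{*,s}f}=\int_0^\infty t^{-1-s}\,\|f(\cdot+t\xi)-f\|_1\dd t
\]
and proved that
\begin{equation}\label{HL}
\|f\|_{\frac n{n-s}}\le\alpha_{n,s}\,n\omega_n^{\frac{n+s}n}\,|\Pi^{*,s}f|^{-\frac sn}.
\end{equation}
Here $|\cdot|$ is volume, $\omega_n$ is the volume of the unit ball $B$, and $\alpha_{n,s}$ is the best constant in the Euclidean inequality. The extremals are the multiples of indicator functions of ellipsoids. For $L^p$ versions see \cite{HL2}, and for stability when $p=2$ see \cite{FLZ}.

As $s\to1^-$, inequality \eqref{HL} becomes Zhang's affine Sobolev inequality \cite{Zhang}, which rests on Petty's upper bound for the volume of the \emph{polar} projection body. Petty \cite{Petty} conjectured a stronger statement: among convex bodies of given volume, ellipsoids minimize the volume of the projection body itself. This was recently proved by Chen, Feng, Li, Xi and Xu \cite{CFLXX} for $n=3$ and in a preprint of OpenAI \cite{O1} for $n\ge4$.

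Our goal is the corresponding improvement of \eqref{HL}. Define the \emph{$s$-fractional projection body} of $f$ as the polar body
\[
\Pi^sf=\{x\in\R^n: x\cdot\xi\le\|\xi\|_{\Pi^{*,s}f}\text{ for all }\xi\in\R^n\}.
\]

\begin{theorem}\label{T1}
For every $n\ge3$ there is $s_n<1$ such that, for $s_n<s<1$ and non-zero $f\in W^{s,1}(\R^n)$,
\begin{equation}\label{main}
\|f\|_{\frac n{n-s}}\le\alpha_{n,s}\,n\omega_n^{\frac{n-s}n}\,|\Pi^sf|^{\frac sn}.
\end{equation}
Equality holds if and only if $f$ is a multiple of the indicator function of an ellipsoid.
\end{theorem}

The Blaschke--Santal\'o inequality gives
\[
|\Pi^sf|\le\omega_n^2\,|\operatorname{conv}\Pi^{*,s}f|^{-1}\le\omega_n^2\,|\Pi^{*,s}f|^{-1}.
\]
So \eqref{main} implies \eqref{HL}, even with $\Pi^{*,s}f$ replaced by its convex hull. Its right side is strictly smaller than that of \eqref{HL} unless $\Pi^{*,s}f$ is an ellipsoid.

The next two results hold in the whole range.

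\begin{theorem}\label{T2}
Let $n\ge2$ and $0<s<1$. There is $\theta=\theta(n,s)\in(0,1]$ such that, for non-zero $f\in W^{s,1}(\R^n)$,
\begin{equation}\label{theta}
\|f\|_{\frac n{n-s}}\le\Big(\frac{|\Pi^sf|\,|\Pi^{*,s}f|}{\omega_n^2}\Big)^{\frac{\theta s}n}\alpha_{n,s}\,n\omega_n^{\frac{n+s}n}\,|\Pi^{*,s}f|^{-\frac sn},
\end{equation}
with the equality cases of Theorem \ref{T1}. Moreover, \eqref{main} holds after its right side is multiplied by $e^{s/2}$.
\end{theorem}

\begin{theorem}\label{T3}
Let $n\ge2$ and $0<s<1$. There is $\delta_0>0$ such that \eqref{main} holds for $f=1_E\in W^{s,1}(\R^n)$ whenever $|E\triangle D|\le\delta_0|E|$ for some ellipsoid $D$. Among these sets, only ellipsoids give equality.
\end{theorem}

Inequality \eqref{theta} with $\theta=1$ is \eqref{main}. We expect \eqref{main} to hold for all $n\ge2$ and $0<s<1$, but we do not prove this. The numbers $s_n$, $\theta$ and $\delta_0$ come from compactness and are not explicit. Theorem \ref{T1} uses the preprints \cite{CFLXX,O1}, and Theorem \ref{T2} uses the logarithmic Brunn--Minkowski inequality \cite{O2}. Theorem \ref{T3} uses none of them.

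Most of the work goes into a version of Theorem \ref{T3} that is uniform as $s\to1^-$. The volume of $\Pi^sf$ depends on the gauge of $\Pi^{*,s}f$ only in directions normal to $\Pi^sf$, and these may form a null set. The Riesz rearrangement inequality, on which \eqref{HL} rests, says nothing about such directions. We use instead a Hardy identity on lines. Its remainder measures the pairs of points at which the function increases outwards. This quantity obeys a triangle inequality, which carries information from the normal directions to all directions.

The Hardy identity is the case $p=1$ of the argument in \cite{FS}, and for $s=1$ it is related to the sign test in \cite{O1}. Its mean remainder corresponds to the oscillation index of Fusco and Julin \cite{FJ} and of Cinti, Merlino and Ruffini \cite{CMR}. The expansion in spherical harmonics follows Fuglede \cite{Fug} and Figalli, Fusco, Maggi, Millot and Morini \cite{FFMMM}. Describing a measurable set by its radial averages is an idea of Christ \cite{Christ}. For $s=1$ and convex bodies, local results on Petty's conjecture are due to Saroglou and Zvavitch \cite{SZ} and Ivaki \cite{Ivaki}.

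\section{Preliminaries}

\subsection{Notation}
We identify functions, and sets, that agree almost everywhere. Let $\sigma$ be the uniform probability measure on $\sn$ and $\av\psi=\int\psi\dd\sigma$. Norms of functions on $\sn$ refer to $\sigma$, and $\dd A=n\omega_n\dd\sigma$. Unless indicated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and on a positive lower bound for $s$.

\subsection{Convex bodies and Petty's conjectured inequality}
See \cite{Sch} for background. We write $h_K$ for the support function and $S_K$ for the surface area measure of a convex body $K$. For a set $E$ of finite perimeter and finite positive measure, let $h_{\Pi E}(\xi)=\frac12\int_{\partial^*E}|\xi\cdot\nu_E|$. For $n\ge3$,
\begin{equation}\label{petty}
|\Pi E|\ge\omega_{n-1}^n\,\omega_n^{2-n}\,|E|^{n-1},
\end{equation}
with equality precisely for ellipsoids. For convex bodies this is Theorem 1.1 of \cite{CFLXX} ($n=3$) and of \cite{O1} ($n\ge4$).

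The general case follows by convexification, as in \cite{Zhang}. By Minkowski's existence theorem there is a convex body $K$ such that $S_K$ is the distribution of $\nu_E$ on $\partial^*E$. Then $\Pi K=\Pi E$, and the Wulff inequality (see \cite{FMP}) gives
\[
n|K|=\int_{\partial^*E}h_K(\nu_E)\ge n|K|^{1/n}|E|^{(n-1)/n}.
\]
Hence $|K|\ge|E|$, with equality only if $E$ is a translate of $K$.

We also use the $L_s$ Minkowski inequality: for origin-symmetric convex bodies $K,L$ and $0<s\le1$,
\begin{equation}\label{Ls}
\frac1n\int_{\sn}h_L^s\,h_K^{1-s}\dd S_K\ge|K|^{\frac{n-s}n}|L|^{\frac sn}.
\end{equation}
It is equivalent to the $L_s$ Brunn--Minkowski inequality \cite{BLYZ}. For $s$ close to $1$, which suffices for Theorem \ref{T1}, it is proved in \cite{KM,CHLL}. For all $s$ it is proved in \cite{O2}.

\subsection{Spherical harmonics}
Let $\psi_k$ be the component of degree $k$ of $\psi\in L^2(\sn)$, and let $\lambda_k=k(k+n-2)$. Let $\pi$ be the probability measure on pairs $(x,\eta)\in\sn\times\sn$ with density proportional to $|x\cdot\eta|^{-s}$. We write $\mathbb E_\pi$ for its expectation and set
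\[
T\psi(\eta)=\mathbb E_\pi[\psi(x)\mid\eta].
\]
This generalized cosine transform contracts $L^1$. Its multipliers are classical (see \cite{OPR}). They vanish in odd degrees, and
\begin{equation}\label{tk}
t_{2m}=(-1)^m\frac{(s/2)_m}{((n-s)/2)_m},\qquad |t_k|\le Ck^{s-n/2}\quad(k\ge1),
\end{equation}
where $(a)_m$ is the rising factorial.

\section{Fractional projection bodies}

We normalize at the ball. For $\xi\in\sn$, integration along lines gives
\[
\beta:=\|\xi\|^s_{\Pi^{*,s}1_B}=\frac2{s(1-s)}\int_{B\cap\xi^\perp}\big(2\sqrt{1-|y|^2}\big)^{1-s}\dd y .
\]
Thus $c\le(1-s)\beta\le C$, and $(1-s)\beta\to2\omega_{n-1}$ as $s\to1^-$. Put
\[
N_f(\xi)=\beta^{-1}\|\xi\|^s_{\Pi^{*,s}f}.
\]
For $s=1$, let $N_f(\xi)$ be the total variation of $\partial_\xi f$ divided by $2\omega_{n-1}$. The function $N_f$ is even, $s$-homogeneous and subadditive. For non-zero $f\in W^{s,1}$ it is continuous and positive on $\sn$ \cite[Section 3]{HL}.

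For an even, continuous, $s$-homogeneous function $N\ge0$, let
\begin{gather*}
W(N)=\{x:x\cdot\xi\le N(\xi)^{1/s}\text{ for all }\xi\},\\
\cP(N)=(|W(N)|/\omega_n)^{s/n},\qquad\cE(N)=\av{N^{-n/s}}^{-s/n}.
\end{gather*}
We write $\cP(f)$ for $\cP(N_f)$, and so on, and $E$ for $1_E$. Finally, let
\[
v(f)=\omega_n^{-(n-s)/n}\|f\|_{n/(n-s)}.
\]
The functionals $\cP$, $\cE$ and $v$ are invariant under volume-preserving affine maps, scale alike, and equal $1$ at $B$. Inequalities \eqref{HL}, \eqref{main} and \eqref{theta} become
\[
v\le\cE,\qquad v\le\cP,\qquad v\le\cP^\theta\cE^{1-\theta}.
\]

By subadditivity and Carath\'eodory's theorem, $N_f\le n+1$ on the convex hull of $\{N_f\le1\}$. John's theorem therefore gives a volume-preserving linear change of variables after which
\begin{equation}\label{john}
\min_{\sn}N_f\le\cP(f)\le\cE(f)\le\max_{\sn}N_f\le C\min_{\sn}N_f .
\end{equation}

\begin{lemma}\label{levels}
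Let $0<s\le1$ and $0\le\theta\le1$. Let $f\ge0$ be non-zero and belong to $W^{s,1}$, or to $BV$ if $s=1$. With $E_t=\{f\ge t\}$,
\[
v(f)\le\int_0^\infty v(E_t)\dd t,\qquad\int_0^\infty\cP(E_t)^\theta\cE(E_t)^{1-\theta}\dd t\le\cP(f)^\theta\cE(f)^{1-\theta}.
\]
Equality in the first inequality holds only for multiples of indicator functions.
\end{lemma}

\begin{proof}
The statement about $v$ is Minkowski's inequality with its equality case. The co-area formula gives $N_f=\int_0^\infty N_{E_t}\dd t$, so the case $\theta=0$ is the reverse Minkowski inequality. Let $W=W(f)$. Since $W$ is a Wulff shape, $h_W^s=N_f$ holds $S_W$-almost everywhere \cite[Lemma 7.5.1]{Sch}. As $N_{E_t}\ge h^s_{W(E_t)}$, inequality \eqref{Ls} gives
\[
|W|=\frac1n\int_0^\infty\!\!\int_{\sn}N_{E_t}h_W^{1-s}\dd S_W\dd t\ge|W|^{\frac{n-s}n}\int_0^\infty|W(E_t)|^{\frac sn}\dd t .
\]
This is the case $\theta=1$. H\"older's inequality gives the others.
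\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{subadd}
If $\Omega:(0,h]\to[0,\infty)$ is measurable and subadditive, then
\[
\Omega(h)\le6h^s(1-s)\int_0^ht^{-1-s}\Omega(t)\dd t .
\]
\end{lemma}

\begin{proof}
Let $\tau=2^{-k}h$. Average $\Omega(\tau)\le\Omega(t)+\Omega(\tau-t)$ over $t\in(\tau/3,2\tau/3)$ and use $\Omega(h)\le2^k\Omega(\tau)$. This gives
\[
6\int_{\tau/3}^{2\tau/3}t^{-1-s}\Omega(t)\dd t\ge2^{-k(1-s)}h^{-s}\Omega(h).
\]
Now sum over $k\ge0$.
\end{proof}

\begin{lemma}\label{lsc}
Let $s_j\to s\in(0,1]$ with $s_j<1$, let $\xi_j\to\xi$, and let $f_j\to f$ in $L^1_{\rm loc}$ with $0\le f_j\le1$. Then $\liminf N_{f_j}(\xi_j)\ge N_f(\xi)$, where $N_{f_j}$ has order $s_j$ and $N_f$ has order $s$.
\end{lemma}

\begin{proof}
For $s<1$, use Fatou's lemma. For $s=1$, take a mollifier $\phi$ and a ball $Q$. Then
\[
\|f_j(\cdot+t\xi_j)-f_j\|_1\ge t\int_Q|\partial_{\xi_j}(f_j*\phi)|-C_{\phi,Q,\xi}\,t^2 .
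\]
Integrate against $(1-s_j)t^{-1-s_j}$ over $(0,1)$ and let $j\to\infty$. Then let $Q$ increase to $\R^n$ and let $\phi$ tend to a point mass.
\end{proof}

For $0<s<1$, set $w(t)=2^{1-s}(s\beta)^{-1}|t|^{-s}$.

\begin{lemma}\label{hardy}
If $F:\R\to[0,1]$ is measurable with compact support, then
\[
\frac1\beta\int_0^\infty\frac{\|F(\cdot+t)-F\|_1}{t^{1+s}}\dd t=\int_\R Fw+\frac2\beta\iint_{|a'|>|a|}\frac{(F(a')-F(a))_+}{|a'-a|^{1+s}}\dd a\dd a' .
\]
\end{lemma}

\begin{proof}
The left side is $\beta^{-1}\iint_{|a'|>|a|}|F(a')-F(a)|\,|a'-a|^{-1-s}$. Restrict to $|a'-a|>\tau$ and write
\[
|F(a')-F(a)|=F(a)-F(a')+2(F(a')-F(a))_+ .
\]
The term $F(a)-F(a')$ contributes $\frac2{s\beta}\int F(a)\max\{2|a|,\tau\}^{-s}\dd a$. Let $\tau\to0$.
\end{proof}

Let $F:\R^n\to[0,1]$ have compact support, and let $\eta\in\sn$ and $u\cdot\eta=1$. Applying the lemma on the lines $y+\R u$ with $y\in\eta^\perp$, we get
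\begin{equation}\label{H}
N_F(u)\ge\int F(x)w(x\cdot\eta)\dd x+\frac2\beta\int_0^\infty\!\!\int_{x\cdot\eta>-t/2}\frac{(F(x+tu)-F(x))_+}{t^{1+s}}\dd x\dd t .
\end{equation}
For $F=1_B$ and $u=\eta$, the remainder in the lemma vanishes. Hence $\int_Bw(x\cdot\eta)\dd x=1$, and so
\begin{equation}\label{wmass}
\int_{\sn}w(x\cdot\eta)\dd A(x)=n-s .
\end{equation}

\section{The second variation}

For a polynomial $\psi$ and $x,\eta\in\sn$, write $x=y+t\eta$ with $y\perp\eta$, and set
\[
d_\psi(x,\eta)=\frac{\psi(y+t\eta)-\psi(y-t\eta)}{2t},\qquad p_\psi=d_\psi+\frac{n-s}s\,y\cdot\nabla T\psi(\eta).
\]
Substituting $t^2=1-|y|^2$ shows that both are polynomials in $(y,\eta)$. Let
\begin{gather*}
\Lambda_k=\sum_{i=0}^{k-1}\frac{((n+s)/2)_i}{((n-s)/2)_i},\qquad\mu_k=\Lambda_k-\frac{n-s}{s^2}\lambda_kt_k^2,\\
q_k=\mu_k-1+\frac{(n-s)^2}{s^2}t_k^2 .
\end{gather*}
These numbers are continuous in $s\in(0,1]$.

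\begin{lemma}\label{forms}
For $0<s<1$ and polynomials $\psi,\psi'$, we have $\mathbb E_\pi[p_\psi\,y\mid\eta]=0$ and
\[
\mathbb E_\pi[p_\psi d_{\psi'}]=\mathbb E_\pi[p_\psi p_{\psi'}]=\sum_k\mu_k\av{\psi_k\psi'_k}.
\]
\end{lemma}

\begin{proof}
Differentiate $T\psi$ with the kernel regularized to $(t^2+\tau)^{-s/2}$, symmetrize in $t$, and let $\tau\to0$. This gives $\nabla T\psi=-s\,\mathbb E_\pi[d_\psi y\mid\eta]$. Under $\pi$, the variable $z=t^2$ has the beta distribution with parameters $\frac{1-s}2$ and $\frac{n-1}2$. So $\mathbb E_\pi[y\otimes y\mid\eta]$ is $(n-s)^{-1}$ times the identity of $\eta^\perp$. The first assertion follows, and so does
\[
\mathbb E_\pi[p_\psi p_{\psi'}]=\mathbb E_\pi[p_\psi d_{\psi'}]=\mathbb E_\pi[d_\psi d_{\psi'}]-\frac{n-s}{s^2}\av{\nabla T\psi\cdot\nabla T\psi'}.
\]
The points $y\pm t\eta$ have inner product $1-2z$. By the Funk--Hecke theorem, the form $\mathbb E_\pi[d_\psi d_{\psi'}]$ is diagonal with eigenvalues $\mathbb E_\pi[(1-G_k(z))/(2z)]$, where $G_k(z)={}_2F_1(-k,k+n-2;\frac{n-1}2;z)$. Comparing coefficients gives
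\[
\frac{G_k(z)-G_{k+1}(z)}{2z}=\frac{2k+n-1}{n-1}\,{}_2F_1\big(-k,k+n-1;\tfrac{n+1}2;z\big).
\]
By the Pfaff--Saalsch\"utz formula, the expectation of this function is
\[
\frac{2k+n-1}{n-1}\,{}_3F_2\big(-k,k+n-1,\tfrac{1-s}2;\tfrac{n+1}2,\tfrac{n-s}2;1\big)=\frac{((n+s)/2)_k}{((n-s)/2)_k}.
\]
Hence the eigenvalues are $\Lambda_k$ (compare \cite{FFMMM}).
\end{proof}

\begin{lemma}\label{gap}
If $0<s\le1$ and $s<n-1$, then $q_k>0$ for all $k\ge3$.
\end{lemma}

\begin{proof}
For odd $k$, we have $q_k=\Lambda_k-1\ge k-1$. Let $k=2m\ge4$ and $r_i=\prod_{j=1}^{i-1}\frac{n+2j+s}{n+2j-s}$. Then $q_k>0$ is equivalent to $Z(s)<1$, where
\[
Z(s)=\frac{\lambda_k-n+s}{(n+s)(r_1+\dots+r_{k-1})}\prod_{j=1}^{m-1}\Big(\frac{2j+s}{2j+n-s}\Big)^2 .
\]
At $s=1$ we have $r_i=\frac{n+2i-1}{n+1}$, and the first factor equals $1$. So $Z(1)\le1$, strictly if $n\ge3$. It remains to show that $Z$ is strictly increasing.

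The logarithmic derivative of $r_1+\dots+r_{k-1}$ is at most that of $r_{k-1}$. Therefore $(\log Z)'\ge-\frac1{n+s}+\sum_{j=1}^{m-1}z_j$, where
\[
z_j=\frac2{2j+s}+\frac2{2j+n-s}-\sum_\pm\Big(\frac1{n+4j-2\pm s}+\frac1{n+4j\pm s}\Big).
\]
Comparing denominators shows that $z_j>0$. Moreover,
\begin{align*}
z_1-\frac1{n+s}&\ge\frac1{2+s}+\frac1{n+2-s}-\frac1{n+2+s}-\frac1{n+4-s}-\frac1{n+4+s}\\
&\ge\frac4{n+4}-\frac1{n+2}-\frac1{n+3}-\frac1{n+4}>0 .\qedhere
\end{align*}
\end{proof}

\section{Fractional Petty inequalities near ellipsoids}

By affine invariance and scaling, the following result contains Theorem \ref{T3}.

\begin{proposition}\label{local}
Let $s_j\in(0,1)$ converge to $\bar s\in(0,1]$, where $\bar s<n-1$. Suppose that $1_{E_j}\in W^{s_j,1}$, $|E_j|=\omega_n$, $|E_j\triangle B|\to0$, and $\cP(E_j)\le1$ for the order $s_j$. Then $E_j$ is an ellipsoid for all large $j$.
\end{proposition}

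The proof occupies this section. Suppose, after passing to a subsequence, that no $E_j$ is an ellipsoid. We write $E$ and $s$ for $E_j$ and $s_j$, take $j$ large, and use $o(\cdot)$ for $j\to\infty$. Constants may depend on $\bar s$, but not on $j$.

\subsection{Normalization}
Fix a smooth non-decreasing function $\Theta$ on $[0,\infty)$ that equals $\log$ on $[\frac12,2]$ and is constant on $[0,\frac14]$ and on $[4,\infty)$. Define $\eps>0$ by
\[
n\omega_n\,\eps^2=\int(1_E-1_B)\,\Theta(|x|)\dd x=\int_{E\triangle B}|\Theta(|x|)|\dd x .
\]
Replace $E$ by an image $\phi E+a$ that minimizes $\eps$ among $\phi\in\mathrm{SL}(n)$ with $\|\phi\|\le2$ and $|a|\le1$. The function being minimized converges uniformly to one that vanishes only for $\phi\in\mathrm{SO}(n)$ and $a=0$. So the minimum is interior, and still $|E\triangle B|\to0$ and $\eps\to0$. Differentiation gives
\begin{equation}\label{orth}
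\int(1_E-1_B)\,Y\dd x=0
\end{equation}
for $Y(x)=\Theta'(|x|)\,x\cdot(Mx+a)/|x|$, where $\operatorname{tr}M=0$ and $a\in\R^n$. It also holds for $Y=1$. On $\sn$, these functions span the harmonics of degree at most $2$.

Let $W=W(E)$, and let $\rho$ be its radial function. By definition,
\[
\rho(\eta)^s=\min\{N_E(u):u\cdot\eta=1\},\qquad\av{\rho^n}\le1 .
\]
Choose a measurable minimizer $u(\eta)=\eta+b(\eta)$, where $b(\eta)\perp\eta$. It is an outer normal of $W$ at $\rho(\eta)\eta$. Lemma \ref{lsc} gives $N_E\ge1-o(1)$ on $\sn$, so $W\supseteq(1-o(1))B$. As $W$ is convex and $|W|\le\omega_n$, we get $\rho\to1$ and then $b\to0$, both uniformly. Put
\[
\kappa^2=\eps^2+\av{|b|^2}.
\]

\subsection{Localization}
For $0<\delta\le\frac18$, let $\mathcal A_\delta=\{|\log|x||\le\delta\}$ and $m_\delta=|(E\triangle B)\setminus\mathcal A_\delta|$. Then $m_\delta\le C_\delta\eps^2$. Take a Lipschitz function $\chi$ with values in $[0,1]$ that equals $1$ on $\mathcal A_{\delta/2}$ and $0$ outside $\mathcal A_\delta$. Set
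\[
F=1_B+\chi\,(1_E-1_B),\qquad F'=1_E-F,\qquad\ell(\eta)=\int F(x)w(x\cdot\eta)\dd x .
\]
Note that $0\le F\le1$. We claim that
\begin{equation}\label{split}
N_F(\xi)+N_{F'}(\xi)\le N_E(\xi)+C_\delta m_{\delta/4}\qquad\text{for }|\xi|\le2 .
\end{equation}
Let $\Delta$ denote the difference between the values at $x+t\xi$ and $x$, and let $X=|\Delta F|+|\Delta F'|-|\Delta1_E|$. Always $X\le2|\Delta F'|$, which handles $t\ge\delta/20$. For smaller $t$, either both points lie in $\mathcal A_{\delta/2}$ and $X=0$, or both lie outside $\mathcal A_{\delta/4}$ on the same side of the sphere. In the latter case $X\le2\cdot1_{E\triangle B}(x)|\Delta\chi|$. Integration proves \eqref{split}.

By \eqref{wmass} and $|E|=\omega_n$,
\begin{equation}\label{meanl}
\av\ell-1=\frac{n-s}{n\omega_n}\Big(\int(F-1_B)(|x|^{-s}-1)\dd x-\int F'\dd x\Big)\ge-C_\delta\eps^2 .
\end{equation}
The function $R(\eta)=N_F(u(\eta))-\ell(\eta)$ is non-negative by \eqref{H}. Since $\av{N_E(u)}=\av{\rho^s}\le1$, we obtain
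\begin{equation}\label{R}
\av R+\av{N_{F'}(u)}\le C_\delta\eps^2 .
\end{equation}
By Markov's inequality, a small fixed cap about each coordinate vector contains some $\eta$ with $N_{F'}(u(\eta))\le C_\delta\eps^2$. Subadditivity then gives $N_{F'}\le C_\delta\eps^2$ on $\sn$. Applying \eqref{HL} to $F'$, we get $m_\delta^{(n-s)/n}\le C_\delta\eps^2$. Therefore
\begin{equation}\label{tight}
m_\delta=o(\eps^2)\qquad\text{for every fixed }\delta>0 .
\end{equation}

From now on $\delta=r/10$, where $r=r(n)\le1/100$ is the geometric constant chosen in the next subsection. From \eqref{split}, \eqref{meanl} and \eqref{tight},
\begin{equation}\label{basic}
\rho^s\ge\ell+R-o(\eps^2)\ \text{ uniformly},\qquad\av\ell=1-s(n-s)\eps^2+o(\eps^2).
\end{equation}

\subsection{From normal directions to all directions}
We prove that
\begin{equation}\label{inv}
(1-s)\int_{\mathcal A_\delta}\int_{|y|>|x|,\ |y-x|\le r}\frac{(F(y)-F(x))_+}{|y-x|^{n+s}}\dd y\dd x\le C\kappa^2 .
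\end{equation}
Let $D_z(x)=(F(x+z)-F(x))_+$. Then
\begin{equation}\label{tri}
D_{z+z'}(x)\le D_z(x)+D_{z'}(x+z).
\end{equation}
For a set $Q$, which may depend on $t$, write
\[
\cD(z,Q)=(1-s)\int_0^{2r}t^{-1-s}\int_QD_{tz}(x)\dd x\dd t .
\]
Fix $e\in\sn$, and let $U_k$ be the ball of radius $kr$ about $e$. Finitely many balls $U_1$ cover $\mathcal A_\delta$, so it suffices to prove \eqref{inv} with $U_1$ in place of $\mathcal A_\delta$.

\emph{Outward steps.} Let $\Gamma$ be the cone of vectors making an angle of at most $45^\circ$ with $e$. Then
\begin{equation}\label{cone}
\cD(z,U_{10})\le C|z|^s\eps^2\qquad\text{for }z\in\Gamma,\ |z|\le5 .
\end{equation}
Indeed, take unit vectors $e_1,\dots,e_n$ with $e_i\cdot e>0$ whose positive hull contains $\Gamma\setminus\{0\}$ in its interior. By \eqref{R}, a small fixed cap about $e_i$ contains some $\eta_i$ with $R(\eta_i)\le C\eps^2$. Each $z\in\Gamma$ can be written as $\sum a_iu(\eta_i)$ with $0\le a_i\le C|z|$. Choose $r=r(n)$ so small that, for $x\in U_{10}$, $t\le2r$ and $|z|\le5$, the corresponding polygon from $x$ to $x+tz$ stays in all the half-spaces $\{y\cdot\eta_i>0\}$. Then \eqref{tri} and \eqref{H} bound $\cD(z,U_{10})$ by $C\sum a_i^sR(\eta_i)$.

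\emph{Steps inside a slab.} Let $\eta\in\sn$ with $|\eta\cdot e|\le\frac14$, and let $z\perp\eta$ with $|z|\le1$. Let $Q$ be the intersection of $U_5$ with a slab of width $h$ orthogonal to $\eta$, whose position may depend on $t$. Then
\begin{equation}\label{slab}
\cD(z,Q)\le C|z|^s\eps^2+Ch|z| .
\end{equation}
To see this, let $z_2$ have length $4|z|$ and point along the projection of $e$ onto $\eta^\perp$. Both $z_2$ and $z_1=z+z_2$ lie in $\Gamma$. With $y=x+tz$, inequality \eqref{tri} gives
\[
D_{tz}(x)\le D_{tz_1}(x)+D_{tz_2}(y)+F(y)-F(y+tz_2).
\]
The first two terms are controlled by \eqref{cone}. The remaining difference has integral at most $|Q\setminus(Q+tz_2)|\le Cht|z|$, because $z_2\perp\eta$.

\emph{General steps.} Let $x\in U_1$, $0<t\le r$ and $\xi\in\sn$ with $|x+t\xi|>|x|$. There is a unique $\gamma\in\{\frac12,\frac14,\dots\}$ with $2\gamma<x\cdot\xi+t/2\le4\gamma$. Write
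\[
\xi-\gamma e=\lambda\eta,\qquad\eta\in\sn,\quad\tfrac12\le\lambda\le\tfrac32,\qquad t'=\lambda t .
\]
For fixed $\gamma$, the change of variables $(\xi,t)\mapsto(\eta,t')$ has Jacobian bounded above and below. The identity
\[
\lambda(x\cdot\eta+t'/2)=(x\cdot\xi+t/2)-\gamma\,(x\cdot e+t\,\xi\cdot e-t\gamma/2)
\]
shows that
\begin{equation}\label{band}
\gamma/3<x\cdot\eta+t'/2\le7\gamma .
\end{equation}
For fixed $(\eta,t')$, these slabs have bounded overlap as $\gamma$ varies. With $u=u(\eta)$, $b=b(\eta)$ and $y=x+t'u\in U_5$, we have
\[
D_{t\xi}(x)\le D_{t'u}(x)+D_{t(\gamma e-\lambda b)}(y).
\]
Integrate against $(1-s)t^{-1-s}\dd x\dd t\dd\sigma(\xi)$ and sum over $\gamma$. By \eqref{band} and \eqref{H}, the first term contributes at most $C\av R\le C\eps^2$.

Where $\lambda|b|\le\gamma/2$, the vector $\gamma e-\lambda b$ lies in $\Gamma$. There the second term contributes at most $C\sum\gamma^s\eps^2\le C\eps^2$, by \eqref{cone}.

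Elsewhere $\gamma<3|b|$, and we bound the second term by
\[
D_{-t'b}(y)+D_{t\gamma e}(y-t'b).
\]
The last summand is again controlled by \eqref{cone}. For the other, \eqref{band} gives $0<y\cdot\eta-t'/2<21|b|$, which forces $|\eta\cdot e|\le\frac14$. By bounded overlap and \eqref{slab}, it contributes at most $C\av{|b|^s\eps^2+|b|^2}\le C\kappa^2$. This proves \eqref{inv}.

\subsection{The radial average}
For $\zeta\in\sn$, let $F_\zeta(a)=F(e^a\zeta)$. Let $H=1_{(-\infty,0)}$ and
\[
g(\zeta)=\int_\R(F_\zeta-H)\dd a .
\]
Then $|g|\le\delta$. For a Lipschitz function $Y$ on $\mathcal A_\delta$, polar coordinates give
\begin{equation}\label{test}
\frac1{n\omega_n}\int(F-1_B)\,Y\dd x=\av{gY}+O(\eps^2).
\end{equation}

Let $\mathbb E$ denote the average over orthonormal pairs $(\zeta,\zeta')$, and let $\zeta_h=\zeta\cos h+\zeta'\sin h$. The function
\[
I(t,h)=\mathbb E\int_\R\big(F_{\zeta_h}(a+t)-F_\zeta(a)\big)_+\dd a\qquad(t\ge0,\ h\in\R)
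\]
is even in $h$. It is subadditive in $(t,h)$, because the geodesic flow preserves $\mathbb E$. Hence $\Omega(h)=\int_0^1I(\lambda h,h)\dd\lambda$ is subadditive for $h>0$.

The integrand of $I$ vanishes unless both points lie in $\mathcal A_\delta$. Restricting \eqref{inv} to $0\le t\le h\le\delta$, we get $(1-s)\int_0^\delta h^{-1-s}\Omega(h)\dd h\le C\kappa^2$. By Lemma \ref{subadd},
\begin{equation}\label{Ibound}
\int_0^hI(t,h)\dd t\le Ch^{1+s}\kappa^2\qquad\text{for }0<h\le\delta .
\end{equation}
Put $\Delta_hg=g(\zeta_h)-g(\zeta)$. Its distribution is symmetric, and $I(t,h)\ge\mathbb E(\Delta_hg-t)_+$. Therefore
\begin{equation}\label{modulus}
\mathbb E\min\{|\Delta_hg|^2,h|\Delta_hg|\}\le Ch^{1+s}\kappa^2 .
\end{equation}

Next we compare $\|g\|_2$ with $\eps$. Direct integration gives
\[
\int_\R(F_\zeta-H)\,a\dd a-\frac{g(\zeta)^2}2=\iint_{-\delta<a<a'<\delta}F_\zeta(a')(1-F_\zeta(a))\dd a\dd a' .
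\]
By \eqref{tight}, the first integral has mean $\eps^2+o(\eps^2)$. The integrand on the right is non-negative and at most
\[
(F_\zeta(a')-F_\zeta(a))_++F_\zeta(a')(1-F_\zeta(a')).
\]
So the right side has mean at most $\int_0^{2\delta}I(t,0)\dd t+Cm_{\delta/2}$. Fix $h\le\delta$. For $t>2h$ we have $I(t,0)\le Cm_{h/2}=o(\eps^2)$. For the remaining values, use $I(2t,0)\le2I(t,h)$ and \eqref{Ibound}. As $h$ is arbitrary,
\begin{equation}\label{gnorm}
\|g\|_2\le C\eps,\qquad\|g\|_2^2=2\eps^2+o(\kappa^2).
\end{equation}

\subsection{Control of the normals}
We show that $\kappa\le C\eps$. By \eqref{wmass}, $\ell=1+(n-s)T\tilde g$, where $\tilde g=\int(F_\zeta-H)e^{(n-s)a}\dd a$. Hence
\begin{equation}\label{lTg}
\|\ell-1-(n-s)Tg\|_1\le C\eps^2 .
\end{equation}
Let $\alpha=\max\{0,1+s-n/2\}\le1$. By \eqref{tk}, $\|\nabla T\psi\|_2\le C\|\psi\|_{H^\alpha}$. The assumption $\bar s<n-1$ gives $\frac{1+s}2-\alpha\ge c$.

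Let $A_k$ be the averaging operator on $\sn$ with kernel proportional to $(1-2^k\operatorname{dist})_+$. These operators commute and contract $L^1$ and $L^2$. By interpolation, $\|A_k\psi\|_{H^\alpha}\le C2^{k\alpha}\|\psi\|_2$. Splitting according to whether $|\Delta_hg|\le h$, we see from \eqref{modulus} that, for $2^{-k}\le\delta$, the function $A_kg-g$ is a sum of two terms. One has $L^2$ norm at most $C2^{-k(1+s)/2}\kappa$, and the other has $L^1$ norm at most $C2^{-ks}\kappa^2$. For large $K$, insert this into
\[
g=A_K^2g+\sum_{k\ge K}(A_{k+1}+A_k)(A_{k+1}-A_k)g .
\]
With \eqref{gnorm} and \eqref{lTg}, we obtain $\ell=\ell'+\ell''$, where
\begin{equation}\label{decomp}
\|\nabla\ell'\|_2\le C2^K\eps+C2^{-cK}\kappa,\qquad\|\ell''\|_1\le C\eps^2+C2^{-cK}\kappa^2 .
\end{equation}

We now use a form of Minty's parametrization of monotone maps. For $0\le\lambda\le1$, let $\Psi_\lambda(\eta)$ be the unit vector in the direction of
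\[
\rho(\eta)\eta+\lambda\,u(\eta)/|u(\eta)|\in\partial(W+\lambda B).
\]
We recover $\eta$ from $\Psi_\lambda(\eta)$ by composing two radial projections with the nearest point map of $W$. This composition is uniformly Lipschitz, so the image of $\sigma$ under $\Psi_\lambda$ is at most $C\sigma$. Also $|\partial_\lambda\Psi_\lambda|\le C|b|$. Integrating in $\lambda$, we get
\begin{equation}\label{move}
\|\ell\circ\Psi_1-\ell\|_1\le C\|b\|_2\|\nabla\ell'\|_2+C\|\ell''\|_1 .
\end{equation}
On the other hand,
\[
u\cdot\Psi_1\ge\frac{\rho+|u|}{\rho+1}\ge1+c|b|^2,
\]
and \eqref{H} gives $N_F(u)\ge(u\cdot\Psi_1)^s\,\ell\circ\Psi_1$. By \eqref{basic} and $\rho\to1$,
\[
\ell\circ\Psi_1\le\rho^s-c|b|^2+o(\eps^2).
\]
Take means and use $\av{\rho^s}\le1$, \eqref{basic}, \eqref{decomp} and \eqref{move}. The result is
\[
\kappa^2\le C\eps^2+C2^K\eps\kappa+C2^{-cK}\kappa^2 .
\]
Choosing $K$ large gives $\kappa\le C\eps$.

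Since $|\Delta_hg|\le1$, inequality \eqref{modulus} now gives $\|A_kg-g\|_2\le C2^{-ks/2}\eps$. The operators $A_k$ are compact, so along a subsequence $g/\eps\to\varphi$ in $L^2(\sn)$. By \eqref{gnorm}, \eqref{orth}, \eqref{tight} and \eqref{test},
\begin{equation}\label{phi}
\|\varphi\|_2^2=2,\qquad\varphi_0=\varphi_1=\varphi_2=0 .
\end{equation}

\subsection{A lower bound for the remainder}
Fix $K$. We show that
\begin{equation}\label{Rlow}
\av R\ge\frac{s(n-s)}2\,\eps^2\sum_{k\le K}\mu_k\|\varphi_k\|_2^2+o(\eps^2).
\end{equation}
Constants may now depend on $K$. Let $\psi=\sum_{k\le K}\varphi_k$ and $p=p_\psi$. We regard $p$ as a function of $(x,\eta)\in\R^n\times\sn$ that depends on $x$ only through its projection $y$ onto $\eta^\perp$. We cut it off smoothly in $2\le|y|\le3$. Put
\[
\tau_\gamma=x\cdot\eta-\gamma\,p(x,\eta),\qquad V_\gamma(x)=\int_{\sn}w(\tau_\gamma)\dd\sigma(\eta).
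\]

For small $|\gamma|$, the function $V_\gamma(x)$ on $\mathcal A_\delta$ and the integrals $\int_Bw(\tau_\gamma)\dd x$ and $\int_Bw(\tau_\gamma)\nabla_xp\dd x$ are smooth in their parameters, with bounds independent of $s$. Indeed, where $|\tau_\gamma|\le\frac12$, the function $\tau_\gamma$ has no critical points on the domain of integration or on its boundary. Use it as a coordinate there. Only the $L^1$ norm of $w$ near $0$ and the derivatives of $w$ away from $0$ then enter, and these are uniformly bounded.

For the same reason, we may compute derivatives with $|t|^{-s}$ replaced by $(t^2+\tau)^{-s/2}$ and let $\tau\to0$. We use $tw'(t)=-sw(t)$, \eqref{wmass} and Lemma \ref{forms}. At $\gamma=0$, the first derivative of $\int_BV_\gamma$ vanishes by symmetry in $\eta^\perp$. By the divergence theorem, the second derivative is $-s(n-s)\mathbb E_\pi[p^2]$. For every polynomial $\psi'$, symmetrization in $\eta^\perp$ gives
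\[
\int_{\sn}\psi'\,\partial_\gamma V_\gamma|_{\gamma=0}\dd A=s(n-s)\,\mathbb E_\pi[p\,d_{\psi'}].
\]
Thus $n\omega_n\,\partial_\gamma V_\gamma|_{\gamma=0}=s(n-s)\sum\mu_k\psi_k$ on $\sn$. Write $F=1_B+(F-1_B)$, and use \eqref{test} and $g/\eps\to\varphi$. We obtain
\begin{equation}\label{Vexp}
\int F\,(V_\eps-V_0)\dd x=\Big(-\frac12+1\Big)s(n-s)\,\eps^2\sum_{k\le K}\mu_k\|\varphi_k\|_2^2+o(\eps^2).
\end{equation}

Fix $\eta$. Each line parallel to $u=\eta+b$ meets the hypersurface $\{\tau_\eps=0\}$ exactly once. Let $x-t(x)u$ be this point on the line through $x$. Lemma \ref{hardy}, centered at these points, gives $N_F(u)\ge\int F(x)w(t(x))\dd x$. On the support of $F$,
\[
\tau_\eps=t(x)\big(1-\eps\,b\cdot\nabla_xp+O(\eps|b|^2)\big),
\]
because $y$ changes by only $O(|b|)$ between $x$ and $x-t(x)u$. Also $\int Fw(\tau_\eps)\dd x\le C$. Hence
\[
N_F(u)\ge\int Fw(\tau_\eps)\dd x-s\eps\,b\cdot J-C\eps|b|^2,\qquad J(\eta)=\int Fw(\tau_\eps)\nabla_xp\dd x .
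\]
By the divergence theorem and Lemma \ref{forms}, $\int_Bw(\tau_0)\nabla_xp\dd x=0$. So
\[
\|J\|_1\le C\eps+C\|F-1_B\|_1=o(1).
\]
As $J$ is bounded, also $\|J\|_2=o(1)$. Now average over $\eta$. Since $\|b\|_2\le C\eps$ and $\int FV_0=\av\ell$, formula \eqref{Vexp} gives \eqref{Rlow}.

\subsection{Conclusion}
Let $\rho^s=1+\varrho$. Then $\varrho\to0$ uniformly and $\av{(1+\varrho)^{n/s}}\le1$, so
\[
\av\varrho+\Big(\frac{n-s}{2s}-o(1)\Big)\|\varrho\|_2^2\le0 .
\]
By \eqref{basic}, $\rho^s-\ell$ is bounded below by $-o(\eps^2)$ and has mean at most $C\eps^2$. Together with \eqref{lTg}, this gives $\|\varrho-(n-s)Tg\|_1\le C\eps^2$. By Bessel's inequality,
\[
\|\varrho\|_2^2\ge\eps^2(n-s)^2\sum_{k\le K}t_k^2\|\varphi_k\|_2^2+o(\eps^2).
\]
From \eqref{basic}, \eqref{phi} and \eqref{Rlow},
\[
\av\varrho\ge\frac{s(n-s)}2\,\eps^2\Big(\sum_{k\le K}\mu_k\|\varphi_k\|_2^2-\|\varphi\|_2^2\Big)+o(\eps^2).
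\]
Combine the last three displays, divide by $\eps^2$, and let $j\to\infty$. With $q_k$ evaluated at $\bar s$,
\[
\sum_{k\le K}q_k\|\varphi_k\|_2^2\le\sum_{k>K}\|\varphi_k\|_2^2 .
\]
As $K\to\infty$, this contradicts \eqref{phi} and Lemma \ref{gap}. Proposition \ref{local} is proved.\qed

\section{Minimizing sequences}

The next result is an instance of the concentration-compactness method of Lions \cite{Lions}.

\begin{proposition}\label{compact}
Let $1_{E_j}\in W^{s_j,1}$ and $|E_j|=\omega_n$. Assume one of the following:
\begin{enumerate}
\item[(i)] $s_j=s\in(0,1)$ and $\cE(E_j)\to1$;
\item[(ii)] $n\ge3$, $s_j\to s=1$ and $\cP(E_j)\le1$.
\end{enumerate}
Then, along a subsequence, suitable volume-preserving affine images of $E_j$ converge to $B$ in measure.
\end{proposition}

\begin{proof}
Let $\cG=\cE$ in case (i) and $\cG=\cP$ in case (ii). For the limit order $s$, we have $\cG(f)\ge v(f)$ for $f\ge0$, and among sets only ellipsoids give equality. This follows from \eqref{HL}, or from \eqref{petty} and Lemma \ref{levels}. For this order, $\cG$ is also superadditive in $N$, by the reverse Minkowski or the Brunn--Minkowski inequality.

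Let $a_j$ be the infimum of $\cG$, for the order $s_j$, over sets of volume $\omega_n$. Then $c\le a_j\le1$ by \eqref{john} and \eqref{HL}, and we may assume $a_j\to a$. We show that any sequence with $\cG(E_j)\to a$ has the stated property, and that the existence of such a sequence forces $a=1$. Almost minimizers form such a sequence. So $a=1$, and the result then applies to the given sets.

By \eqref{john} we may assume $c\le N_{E_j}\le C$ on $\sn$. Subadditivity gives equicontinuity, so along a subsequence $N_{E_j}\to N$ uniformly on $\sn$, and $\cG(N)=a$. Lemma \ref{subadd} gives
\[
|E_j\triangle(E_j+z)|\le C|z|^{s_j}.
\]
Averaging over small $z$ shows that $E_j$ fills at least half of some ball of fixed radius. After translations, the Kolmogorov--Riesz theorem gives a subsequence with $E_j\to E$ locally in measure, where $|E|=\lambda\omega_n$ and $0<\lambda\le1$. By Lemma \ref{lsc}, $N_E\le N$.

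For $L>1$, let $\chi(x)=\min\{1,(2-|x|/L)_+\}$ and $f_j=(1-\chi)1_{E_j}$. As in the proof of \eqref{split},
\[
N_{\chi1_{E_j}}+N_{f_j}\le N_{E_j}+CL^{-s_j}\qquad\text{on }\sn .
\]
Along a further subsequence, $N_{f_j}$ converges uniformly to some $N'$. By Lemma \ref{lsc}, $N_{\chi1_E}+N'\le(1+CL^{-s})N$. The functional $\cG$ is upper semicontinuous under uniform convergence, so Lemma \ref{levels} gives
\[
\cG(N')\ge\limsup a_j\,v(f_j)\ge a(1-\lambda)^{\frac{n-s}n}.
\]
Use superadditivity and $\cG(\chi1_E)\ge v(\chi1_E)$, and let $L\to\infty$. We get
\[
a\ge\lambda^{\frac{n-s}n}+a(1-\lambda)^{\frac{n-s}n}.
\]
Since $0<a\le1$ and $\lambda>0$, this forces $\lambda=1$ and $a=1$. Hence $|E_j\triangle E|\to0$. Finally $1=v(E)\le\cG(E)\le\cG(N)=1$, so $E$ is an ellipsoid.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of \eqref{main} and \eqref{theta}]
We begin with sets of volume $\omega_n$. Suppose that Theorem \ref{T1} fails for sets. Then there are $s_j\to1^-$ and sets $E_j$, none of them an ellipsoid, with $\cP(E_j)\le1$. This contradicts Propositions \ref{compact} and \ref{local}.

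Now fix $n\ge2$ and $0<s<1$. Suppose that there are sets $E_j$, none of them an ellipsoid, with $\cP(E_j)^{1/j}\cE(E_j)^{1-1/j}\le1$. By \eqref{HL} and \eqref{john}, $\cP(E_j)\le1$ and $\cE(E_j)\to1$. The same two propositions give a contradiction.

Thus $v(E)\le\cP(E)^\theta\cE(E)^{1-\theta}$, with equality precisely for ellipsoids. Here $\theta=1$ in the setting of Theorem \ref{T1}, and $\theta=\theta(n,s)>0$ in general. Lemma \ref{levels} extends the inequality to $|f|$, and $N_{|f|}\le N_f$ extends it to $f$.

If equality holds, then $|f|$ is a multiple of the indicator function of an ellipsoid. In that case $N_{|f|}^{1/s}$ is the support function of the ellipsoid $W(|f|)$. Suppose that $f$ takes both signs. Then $N_f(\xi_0)>N_{|f|}(\xi_0)$ for some $\xi_0\in\sn$. The boundary point $x_0$ of $W(|f|)$ with normal $\xi_0$ satisfies $x_0\cdot\xi<N_f(\xi)^{1/s}$ for all $\xi\in\sn$. So $x_0$ is interior to $W(f)$ and $\cP(f)>\cP(|f|)$, which excludes equality.
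\end{proof}

The last assertion of Theorem \ref{T2} is proved by adapting an argument of Ball \cite{Ball}.

\begin{proof}[Proof that $v\le e^{s/2}\cP$]
By Lemma \ref{levels}, it suffices to consider a set $E$ with $|E|=\omega_n$. Let $W=W(E)$ and $\dd\mu=h_W^{1-s}\dd S_W$. Minimize $\int|\phi\xi|^s\dd\mu(\xi)$ over $\phi\in\mathrm{SL}(n)$ and replace $E$ by $\phi E$. Then $\int\xi\otimes\xi\dd\mu$ is a multiple of the identity.

We have $\int N_E\dd\mu=n|W|$. By \eqref{Ls} with $L=B$, the total mass of $\mu$ is at least $n|W|^{(n-s)/n}\omega_n^{s/n}$. So $\cP(E)$ is at least the $\mu$-average of $N_E$. By Carath\'eodory's theorem, there are finitely many $\xi_i\in\sn$ and $a_i>0$ with
\[
\sum a_i\,\xi_i\otimes\xi_i=\frac1n\,\mathrm{Id},\qquad\sum a_i=1,\qquad\cP(E)\ge\sum a_iN_E(\xi_i).
\]

Let $L_i(x)$ be the length of $E\cap(x+\R\xi_i)$. Let $L_B(x)$ be the corresponding length for $B$ in a fixed direction. The one-dimensional fractional isoperimetric inequality gives
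\[
N_E(\xi_i)\ge\int_EL_i^{-s}\dd x\Big/\int_BL_B^{-s}\dd x .
\]
The projections onto $\xi_i^\perp$, with weights $c_i=na_i/(n-1)$, sum to the identity. The geometric Brascamp--Lieb inequality (see \cite{BCCT}) therefore gives
\[
\int_E\prod L_i^{c_i}\dd x\le\prod\Big(\int_{\xi_i^\perp}L_i\Big)^{c_i}=|E|^{n/(n-1)}.
\]
By the inequality of arithmetic and geometric means and Jensen's inequality, $\sum a_i\int_EL_i^{-s}\ge\omega_n^{1-s/n}$. Since $\int_BL_B^{-1}=\omega_{n-1}$, H\"older's inequality gives $\int_BL_B^{-s}\le\omega_n^{1-s}\omega_{n-1}^s$. Hence
\[
\cP(E)\ge\big(\omega_n^{(n-1)/n}/\omega_{n-1}\big)^s\ge e^{-s/2},
\]
by the standard estimate $\omega_{n-1}\le\sqrt e\,\omega_n^{(n-1)/n}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} F. Almgren and E. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989).
\bibitem{Ball} K. Ball, \emph{Shadows of convex bodies}, Trans. Amer. Math. Soc. 327 (1991).
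\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008).
\bibitem{BLYZ} K. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The log-Brunn--Minkowski inequality}, Adv. Math. 231 (2012).
\bibitem{CFLXX} Chen, Feng, Li, Xi and Xu, preprint on Petty's conjecture in dimension three (2026); statement as quoted in \cite{O1}.
\bibitem{CHLL} S. Chen, Y. Huang, Q.-R. Li and J. Liu, \emph{The $L_p$-Brunn--Minkowski inequality for $p<1$}, Adv. Math. 368 (2020).
\bibitem{Christ} M. Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007.
\bibitem{CMR} E. Cinti, E. M. Merlino and B. Ruffini, \emph{A strong quantitative form of the fractional isoperimetric inequality}, arXiv:2511.14885.
\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, \emph{Sharp stability for the affine fractional Sobolev inequality}, arXiv:2605.03732.
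\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015).
\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010).
\bibitem{FS} R. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008).
\bibitem{Fug} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989).
\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem{HL} J. Haddad and M. Ludwig, \emph{Affine fractional Sobolev and isoperimetric inequalities}, J. Differential Geom. 129 (2025), 695--724.
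\bibitem{HL2} J. Haddad and M. Ludwig, \emph{Affine fractional $L^p$ Sobolev inequalities}, Math. Ann. 388 (2024).
\bibitem{Ivaki} M. Ivaki, \emph{A local uniqueness theorem for minimizers of Petty's conjectured projection inequality}, Mathematika 64 (2018).
\bibitem{KM} A. Kolesnikov and E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. 277 (2022).
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{OPR} G. \'Olafsson, A. Pasquale and B. Rubin, \emph{Analytic and group-theoretic aspects of the cosine transform}, Contemp. Math. 598 (2013).
\bibitem{O1} OpenAI, \emph{Petty's projection-volume conjecture in dimensions at least four}, preprint (2026), github.com/openai/math.
\bibitem{O2} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint (2026), github.com/openai/math.
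\bibitem{Petty} C. M. Petty, \emph{Isoperimetric problems}, Proc. Conf. Convexity and Combinatorial Geometry (Norman, 1971), Univ. of Oklahoma, 1972.
\bibitem{SZ} C. Saroglou and A. Zvavitch, \emph{Iterations of the projection body operator and a remark on Petty's conjectured projection inequality}, J. Funct. Anal. 272 (2017).
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Zhang} G. Zhang, \emph{The affine Sobolev inequality}, J. Differential Geom. 53 (1999).
\end{thebibliography}

\end{document}
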